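\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\large\bf Chaotic switching in a game of Rock-Scissors-Paper-Lizard-Spock}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the heteroclinic network of the Rock-Scissors-Paper-Lizard-Spock equations supports robust and observable chaos, although all the eigenvalues at its nodes are real. For an open set of parameters, a set of initial conditions of positive Lebesgue measure converges to the network along itineraries that are generic for one mixing measure of positive entropy. These trajectories go round each of the five Rock-Scissors-Paper sub-cycles in succession, for an unpredictable number of turns. We find the joint law of these numbers explicitly in the limit where the sub-cycles become resonant. We also show that infinitely many periodic itineraries have open regions of stability in the parameter range where the network is asymptotically stable and its four elementary cycles are completely unstable.
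\end{abstract}

\section{Introduction}

In the game of Rock-Scissors-Paper-Lizard-Spock (RSPLS) each of five species displaces two of the others and is displaced by the remaining two. Its Lotka-Volterra model has a robust heteroclinic network with two ways out of every node. Along a trajectory attracted to this network one species dominates at a time, and the basic question is in which order the species take over.

Afraimovich {\em et al.} \cite{AMY} and Castro {\em et al.} \cite{CFGL} give sufficient conditions for the network to be asymptotically stable. The latter also determine the stability of four elementary cycles: Rock-to-Paper, Star, Rock-Scissors-Paper (RSP) and Four-node. They find two parameter regions where the network attracts but none of these cycles does. In one of them, Postlethwaite and Rucklidge \cite{PR} had located numerically many ``sausages'', in each of which a longer periodic itinerary is stable, and had conjectured that infinitely many sausages fill the gap. The other region is left in \cite{CFGL} with the conjecture that it contains interesting dynamics. For some parameter values the simulations in \cite{PR} show convergence to the network with no regular pattern at all.

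Irregular switching of this kind was reported for other networks by Chawanya \cite{Ch}, who related it to low-dimensional chaos in rescaled time, and by Postlethwaite and Dawes \cite{PD}. The usual route to a proof goes through complex eigenvalues, as in Aguiar {\em et al.} \cite{ACL}. For real eigenvalues, Castro and Garrido-da-Silva \cite{CG} show that not every path on the network can be followed. Alishah {\em et al.} \cite{ADP1,ADP2} obtain horseshoes in conservative replicator equations, but horseshoes do not describe a set of trajectories of positive measure. Bick and Lohse \cite{BL} ask how many points can converge to a network aperiodically, and show that at most countably many individual sequences attract sets of positive measure.

We prove two results about the differential equations of the RSPLS game.
\begin{itemize}
\item For an open set of parameters, a set of trajectories of positive measure converges to the network while switching chaotically. Their itineraries all have the same statistics, which are mixing and of positive entropy, and which have an explicit limit at resonance (Theorem~\ref{th:chaos}). This occurs for the expanding eigenvalues used in \cite{CFGL,PR}, at parameters where the four elementary cycles are completely unstable.
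\item Each of the two regions found in \cite{CFGL} contains open sets of stability for infinitely many periodic itineraries (Theorem~\ref{th:periodic}). This proves the infinitude conjectured in \cite{PR} and confirms the expectation in \cite{CFGL}.
\end{itemize}

The source of the chaos is as follows. When the RSP sub-cycles are weakly attracting in their own subspaces, a trajectory makes about $1/\eps$ turns round one of them before a fourth species invades, where $\eps$ is the distance to resonance. It then moves to the next RSP sub-cycle. How close it lands depends on the phase of the last turn at which the invasion took place, and the next long run multiplies this dependence by $1/\eps$.

The piecewise linear description of the flow goes back to the transition matrices of Field and Swift \cite{FS}; see \cite{Po,PR}, and \cite{ADP1,Ch,PeR} for its rescaled and projective forms. Our statistical argument adapts the method of standard pairs and coupling due to Young, Dolgopyat and Chernov, described in \cite{CM}. We prove all the estimates that we need from these methods.

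Section~\ref{sec:back} fixes the notation and Section~\ref{sec:net} describes the flow near the network. Sections~\ref{sec:chaos} and~\ref{sec:periodic} contain the two theorems, and Section~\ref{sec:end} lists what remains open. Products of transition maps and two technical proofs are in the appendices.

\section{Background and notation}\label{sec:back}

The equations studied in \cite{CFGL,PR} are
\begin{equation}\label{eq:ode}
\dot x_i=x_i\Big(1-X+\sum_{j=1}^5a_{ij}x_j\Big),\qquad X=x_1+\dots+x_5,\qquad x\in\R^5_+,
\end{equation}
where indices are taken mod $5$ and
\[
a_{jj}=0,\quad a_{j+1,j}=e_A,\quad a_{j+2,j}=-c_B,\quad a_{j+3,j}=e_B,\quad a_{j+4,j}=-c_A .
\]
We assume $c_A,c_B>0$ and $0<e_A,e_B\le1$. The unit vector $\xi_j$ is an equilibrium. The coordinate planes contain connecting trajectories $[\xi_j\to\xi_{j+1}]$, of type A, and $[\xi_j\to\xi_{j+3}]$, of type B. We write $\Sigma$ for the union of the five equilibria and these ten trajectories. The {\em full network} is the union of the unstable manifolds of the $\xi_j$.

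The {\em leader} at $x$ is the index of the largest coordinate. The {\em itinerary} of a trajectory near $\Sigma$ records, from left to right, a letter A for each change of leader $j\to j+1$ and a letter B for each change $j\to j+3$. The words
\[
\mathrm T=\mathrm{BAA}\qquad\text{and}\qquad \mathrm Q=\mathrm{BBBA}
\]
describe one turn round an RSP sub-cycle and one turn round a Four-node sub-cycle.

A sequence over a finite alphabet is {\em generic} for a shift-invariant probability $\PP$ if every finite word occurs in it with limiting frequency equal to its $\PP$-probability. We denote the shift by $\sigma$ and put $\|\PP-\PP'\|=\sup_E|\PP(E)-\PP'(E)|$.

The calculations are shortest in terms of
\begin{gather*}
\mu=\frac{e_A}{e_B},\qquad \kappa=\mu^{-5},\qquad C=\frac{c_Ae_B}{e_A^2},\qquad D=\frac{c_Be_B^2}{e_A^3},\qquad
\delta=\frac{c_A^2c_B}{e_A^2e_B}=\frac{C^2D}{\kappa},\\
\alpha=\frac DC-1,\qquad \theta=C-\alpha,\qquad \nu=D+C^2-CD .
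\end{gather*}
The numbers $(C,D,\delta)$ are coordinates for the four eigenvalues up to a common factor. In the notation of \cite{CFGL}, $\delta=\delta_T$, while $\theta$ and $\nu$ are positive multiples of $-\theta_T$ and $\nu_T$. The RSP sub-cycles are at {\em resonance} when $\delta=1$.

The next result serves only to locate our parameter sets. Recall that a cycle is {\em completely unstable} if its local basin of attraction has measure zero.

\begin{proposition}[Propositions 4.2 and 5.2--5.5 in \cite{CFGL}]\label{pr:old}
If $e_B<e_A<\min\{c_A,c_B\}$, then the full network is asymptotically stable. If $D>\max\{C,C^3\}$ and $\theta\nu>0$, then the four elementary cycles are completely unstable.
\end{proposition}

\section{The flow near the network}\label{sec:net}

While $j$ is the leader we use the {\em deficits} $y_l=\log(x_j/x_l)$, $l\ne j$. After the change of time $d\tau=X\,dt$ they obey a closed system, so $X$ can be left out. Our cross-sections are the sets where two species tie for the lead, and each has three non-zero deficits as coordinates. In the {\em linear model} the deficits move with constant velocities $-a_{lj}$ until one of them vanishes, and that species becomes the leader.

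\begin{lemma}\label{le:passage}
Let $y$ lie on a cross-section and let $L$ be the linear map that gives the next change of leader of $y$ in the linear model. Suppose that the three deficits of $y$ and the three deficits of $Ly$ lie in $[R,R^3]$, with $R$ large. Then the trajectory of \eqref{eq:ode} makes the same change of leader, and its transition map $P$ satisfies
\[
P(y)=Ly+O(1),\qquad P'(y)=L+O(e^{-R/3}).
\]
If all the passages of a trajectory are of this kind, with $R\to\infty$, then its $\omega$-limit set lies in $\Sigma$ and contains every connection that is used infinitely often.
\end{lemma}

The proof is in Appendix~\ref{ap:passage}. In the coordinates
\[
w=\frac{y_{j+3}}{e_B},\qquad v=\frac{y_{j+1}}{e_A},\qquad s=\frac{e_B\,y_{j+4}}{e_A^2},\qquad m=\frac{e_B^2\,y_{j+2}}{e_A^3},
\]
the linear model stays at $\xi_j$ for a time $\min\{w,v\}$. After relabelling by the new leader it gives
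\begin{equation}\label{eq:AB}
\begin{aligned}
\mathrm A:\ (w,v,s,m)&\mapsto\mu^2\big(s+Cv,\ m+Dv,\ 0,\ \kappa(w-v)\big)&&\text{if } v<w,\\
\mathrm B:\ (w,v,s,m)&\mapsto\mu\,\big(v-w,\ s+Cw,\ m+Dw,\ 0\big)&&\text{if } v>w.
\end{aligned}
\end{equation}
On the section $s=0$ we use the coordinates $(w,p,m)$, where $p=v-w$. Let $\nu>0$. By Appendix~\ref{ap:words}, the next word is T if $p>Cw$. It is Q if $0<p<Cw$ and $m/w$ exceeds a constant depending on $C$ and $D$. The corresponding maps are
\begin{align}
\mathrm T:\ (w,p,m)&\mapsto\big(\delta w,\ p-(C-\delta\alpha)w,\ m+\nu w\big),\label{eq:T}\\
\mathrm Q:\ (w,p,m)&\mapsto\big(\delta\,Q_0(w,p),\ m-C\theta w+(1+2C-D)p\big),\label{eq:Q}
\end{align}
where $Q_0(w,p)=(w',v'-w')$ is the linear map, of determinant $D/C^3$, given by
\begin{equation}\label{eq:Q0}
w'=w+\frac{\nu}{C^2D}(Cw-p),\qquad v'=w+\frac{D-C}{C^2}\,p=v-\frac\theta C\,p .
\end{equation}

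We shall also need the following form of the stability criterion in \cite{Po,PR}.

\begin{corollary}\label{co:periodic}
Let $L$ be the linear map of a word that returns to its initial section, up to relabelling. Suppose that $L$ has a positive eigenvector which follows the word with strict inequalities in \eqref{eq:AB}, and whose eigenvalue is larger than $1$ and than the moduli of the other two. Then an open set of trajectories converges to $\Sigma$ while repeating the word forever.
\end{corollary}

\begin{proof}
In an adapted norm, $L$ maps a narrow cone around the eigenvector strictly into itself and expands it. Far from the origin this remains true for $L+O(1)$, and Lemma~\ref{le:passage} applies to each passage.
\end{proof}

\section{Chaotic switching near resonance}\label{sec:chaos}

In this section $\delta=1+\eps$, with $\eps>0$ small, and
\begin{equation}\label{eq:H1}
0<\theta\max\{C,D\}<\nu .
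\end{equation}
This holds, for example, whenever $C<1$ and $C/(2-C)<D<C+C^2$. We put
\[
q=\frac{C\theta}{\nu},\qquad \Lambda=\frac{\mu^2\nu}{\theta},\qquad J=(\alpha,C).
\]

\subsection{From one RSP sub-cycle to the next}

We call $\ph=p/w$ the {\em phase}. By \eqref{eq:T}, the word T acts on it by $\ph\mapsto\alpha+(\ph-C)/\delta$, so a run of T's ends with $\ph\in J$. The word Q is then repeated until $\ph<0$, and a single A leads to the next RSP sub-cycle.

Let $g$ be the action of $Q_0$ on the phase. By \eqref{eq:Q0}, $g$ is an increasing M\"obius map on $[0,C]$, with $g(\ph)<\ph$ and $g(C)=\alpha$. Hence there is a least $n_*\ge0$ with $g^{n_*}(\alpha)\le0$. Our second hypothesis is
\begin{equation}\label{eq:H2}
g^{n_*}(\alpha)\neq0 .
\end{equation}
It holds on an open and dense subset of the region \eqref{eq:H1}. Indeed, $n_*$ is locally bounded, and $g^n(\alpha)$ is a rational function of $(C,D)$ that equals $C\neq0$ when $D=C+C^2$.

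Let $\beta\in J$ be the point with $g^{n_*}(\beta)=0$. The number of Q's is $n_*$ on $J_-=(\alpha,\beta)$ and $n_*+1$ on $J_+=(\beta,C)$. Let $\Phi_-(\ph)$ and $\Phi_+(\ph)$ be the values of $v$ at $Q_0^{n_*}(1,\ph)$ and $Q_0^{n_*+1}(1,\ph)$, respectively. These are affine functions. Put $\Phi=\Phi_\pm$ on the closure of $J_\pm$.

\begin{lemma}\label{le:tent}
Assume \eqref{eq:H1} and \eqref{eq:H2}. Then $\Phi$ increases strictly on $J_-$ from a value $\Phi_{\min}>0$ to a value $\Phi_{\max}$, and decreases strictly on $J_+$ back to $\Phi_{\min}$. Moreover, $q\Phi_{\max}<1$, and $\Lambda>1$ for all $\eps\ge0$.
\end{lemma}

\begin{proof}
Positivity is clear from \eqref{eq:Q0}. Since $Q_0(1,C)=(1,\alpha)$, we have $\Phi_+(C)=\Phi_-(\alpha)$. By \eqref{eq:Q0}, $\Phi_+-\Phi_-$ is $-\theta/C$ times the value of $p$ at $Q_0^{n_*}(1,\ph)$, which is zero at $\beta$ and positive on $J_+$. Thus $\Phi$ is continuous, has equal values at the ends of $J$, and its slope drops strictly at $\beta$. This proves the first statement.

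If $D<C$, then $n_*=\beta=0$ and $\Phi_{\max}=1$. If $D>C$, then the first application of $Q_0$ gives $v\le D/C$ and the later ones decrease $v$. In both cases $q\Phi_{\max}\le\theta\max\{C,D\}/\nu<1$.

Finally, \eqref{eq:H1} gives $\Lambda^5>\max\{C,D\}^5/(C^4D^2)$. If $D<C$, then \eqref{eq:H1} reads $C<D(2-C)$, so $C<1$ and $C/D^2>1$. If $D>C$ we need $D^3\ge C^4$, which is clear for $C\le1$. For $C>1$, the function $\nu-\theta D=C^2-2CD+D^2/C$ is convex in $D$ and negative at $D=C$ and $D=C^2$. Hence $D>C^2$, which suffices.
\end{proof}

A {\em block} is a word $\mathrm Q^n\mathrm A\mathrm T^N$ with $n\in\{n_*,n_*+1\}$. Since none of A, T, Q is a prefix of another, a concatenation of blocks determines the blocks.

\begin{theorem}\label{th:chaos}
Let $(C,D)$ satisfy \eqref{eq:H1} and \eqref{eq:H2}. There is $\eps_0>0$, locally uniform in $(C,D)$, such that for $0<\eps<\eps_0$ there is a mixing shift-invariant probability $\PP_\eps$ on sequences $(\mathrm Q^{n_k}\mathrm A\mathrm T^{N_k})_{k\ge0}$, over a finite set of blocks, with the following properties.
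\begin{enumerate}
\item[(a)] Every neighbourhood of $\Sigma$ contains a set of positive Lebesgue measure of points whose trajectories stay in that neighbourhood, have $\omega$-limit set $\Sigma$, and have an itinerary which, after a finite word, is generic for $\PP_\eps$. More precisely, there is an open cone of deficits on a cross-section such that the last two properties fail for a proportion at most $O(M^{-1/6})$ of its slice at height $M$.
\item[(b)] The entropy of $\PP_\eps$ is positive and equals $\log(1/\eps)+O(1)$.
\item[(c)] As $\eps\to0$, the finite-dimensional distributions of $(\eps N_k)$ under $\PP_\eps$ converge to those of $\big(\log(1+1/Y_k)\big)$, where
\[
Y_k=U_k+U_kU_{k-1}+U_kU_{k-1}U_{k-2}+\cdots
\]
and the $U_k$, $k\in\mathbb Z$, are independent and uniform on $[q\Phi_{\min},q\Phi_{\max}]$.
\end{enumerate}
\end{theorem}

The parameters covered contain an open set of eigenvalues. None of the itineraries in (a) is eventually periodic, and each contains exponentially many words of a given length. When $D<C$ the interval in (c) is $[\theta D/\nu,\theta C/\nu]$.

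\begin{corollary}
Let $e_A=1$, $e_B=0.8$, $c_A=0.8$ and $c_B=1.25(1+\eps)$. For all small $\eps>0$ the four elementary cycles are completely unstable, and a set of trajectories of positive measure converges to $\Sigma$ with chaotic itineraries as in Theorem~\ref{th:chaos}.
\end{corollary}

\begin{proof}
At $\eps=0$ we have $C=0.64$, $D=0.8$, $\theta=0.39$, $\nu=0.6976$, $\alpha=0.25$ and $g(\alpha)\approx-0.40$. Apply Theorem~\ref{th:chaos} and Proposition~\ref{pr:old}.
\end{proof}

In the rest of this section, $K$ and the constants in $O(\cdot)$ are independent of $\eps$ and locally uniform in $(C,D)$. Constants written $K_\eps$ may depend on $\eps$. Both may change from line to line.

\subsection{The return map}

Define the {\em height} $M=\eps m/\nu$, and put $z=M/w$ and $z_-=(1-q\Phi_{\max})/2$. We work in the cone on which $(\ph,z)\in J\times(z_-,1)$. There $m/w$ is of order $1/\eps$, so \eqref{eq:Q} applies. Since $\mu^2C=\Lambda q$, the state after the word $\mathrm Q^n\mathrm A$ is
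\[
w_1=\Lambda q\,\delta^n\Phi_\pm(\ph)\,w,\qquad p_1=\frac{\Lambda\theta}{\eps}M+\ell_1(w,p),\qquad m_1=\ell_2(w,p),
\]
where $\ell_1,\ell_2$ are linear forms with bounded coefficients. The phase is now of order $1/\eps$, and T is repeated until it returns to $J$. Let $N$ be the number of repetitions and $t=\delta^N$. As $C-\delta\alpha=\theta-\eps\alpha$, summing a geometric series in \eqref{eq:T} gives
\[
w'=tw_1,\qquad p'=p_1-\frac{\theta-\eps\alpha}{\eps}(t-1)w_1,\qquad M'=\frac\eps\nu m_1+(t-1)w_1 .
\]
The inequality $p'/w'>\alpha$ shows that $t\le K$. Hence at most $K/\eps$ blocks occur.

Each block $\omega$ thus acts by a linear map $L_\omega$ on the cone over an open convex polygon $\DD_\omega$. These polygons cover $J\times(z_-,1)$ up to finitely many lines. On $\DD_\omega$ the induced projective map $f(\ph,z)=(\ph',z')$ is
\begin{equation}\label{eq:f}
\ph'=\frac{h(\ph,z)}{\eps},\qquad z'=1-\frac1t+\eps\,b(\ph),\qquad
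h=\frac\theta t\Big(\frac{z}{q\Phi_\pm(\ph)}-(t-1)\Big)+O(\eps).
\end{equation}
Here $b=O(1)$, and both estimates hold in $C^2$ on the whole of $J_\pm\times(z_-,1)$. Lemma~\ref{le:tent} gives the key inequality
\begin{equation}\label{eq:exp}
1/K\le|h_\ph|\le K .
\end{equation}
On $\DD_\omega$ we have $h=O(\eps)$. With $Y=q\Phi(\ph)/z$ this says that $t=1+1/Y+O(\eps)$, and so
\begin{equation}\label{eq:rec}
\eps N=\log\Big(1+\frac1Y\Big)+O(\eps),\qquad \frac1{z'}=1+Y+O(\eps),\qquad \frac{M'}{M}=\Lambda+O(\eps).
\end{equation}
Our choice of $z_-$ gives $1+q\Phi_{\min}\le1+Y\le1/z_--1$. Therefore $z'$ lies in the interior of a compact interval $I\subset(z_-,1)$ that does not depend on $\eps$. The cone is mapped into itself and heights grow geometrically.

Call a point of the cone {\em regular} if $(\ph,z)$ lies in some $\DD_\omega$ at distance at least $M^{-1/2}$ from its boundary.

\begin{lemma}\label{le:true}
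The trajectory of \eqref{eq:ode} through a regular point of height $M\ge K_\eps$ follows the block $\omega$. In the coordinates $(\ph,z,\log M)$, its return map and $L_\omega$ differ there by at most $K_\eps/M$, in value and in first derivative. If all its returns are regular, then its $\omega$-limit set is $\Sigma$.
\end{lemma}

\begin{proof}
In the linear model, each deficit at each intermediate section is $w$ times an affine function of $(\ph,z)$ that is positive on $\DD_\omega$. There are finitely many such functions, so at a regular point the deficits lie in $[M^{1/2}/K_\eps,K_\eps M]$. By Lemma~\ref{le:passage}, the return map differs from $L_\omega$ by at most $K_\eps$, and its derivative by at most $K_\eps/M$. The chart $(\ph,z,\log M)$ has first derivatives of order $1/M$ and second derivatives of order $1/M^2$, which gives the estimate.

If all returns are regular, then $M\to\infty$ by \eqref{eq:rec}. Each block contains both letters and advances the leader by one, and its run of T's starts with a B from the new leader. Hence all ten connections are used infinitely often.
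\end{proof}

\subsection{Statistics of the return map}

\begin{definition}
A {\em standard segment} $W$ is the graph of an affine function $z=H(\ph)$ over a subinterval of $J$, with values in $I$ and $|H'|\le\eps$, together with a probability density $\rho(\ph)$ such that $|(\log\rho)'|\le1$. We write $|W|$ for the length of the subinterval, and call $W$ {\em full} if the subinterval is $J$. A {\em family} $\G$ is a finite convex combination of standard segments, and $Z(\G)$ is its average of $1/|W|$. The law of the sequence of blocks followed under $f$ by a random point of $\G$ is denoted by $\PP_\G$.
\end{definition}

We obtain $f\G$ by cutting the segments along the boundaries of the $\DD_\omega$ and pushing the pieces forward. Thus $\PP_{f\G}=\sigma_*\PP_\G$.

\begin{lemma}\label{le:growth}
The map $f$ expands $\ph$ along standard segments by a factor between $1/(K\eps)$ and $K/\eps$. If $\G$ is a family, then so is $f\G$, and its densities satisfy $|(\log\rho)'|\le K\eps$. The segments of $f\G$ that are not full have total weight at most $K\eps Z(\G)$, and
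\[
Z(f\G)\le K\eps Z(\G)+K .
\]
\end{lemma}

\begin{proof}
Projective maps take lines to lines. By \eqref{eq:f}, along a graph $z=H(\ph)$,
\begin{equation}\label{eq:graph}
\frac{d\ph'}{d\ph}=\frac{h_\ph+h_zH'}{\eps},\qquad \frac{dz'}{d\ph'}=\frac{\eps^2b'}{h_\ph+h_zH'} .
\end{equation}
With \eqref{eq:exp} and the $C^2$ bounds, this gives the statements on expansion, slopes and densities.

On each of the at most two parts of $W$ lying over $J_\pm$, the phase $p_1/w_1$ at the start of the run is strictly monotone, by \eqref{eq:graph} with $t=1$. The values of this phase that lead to a given $N$ form an interval, which $\mathrm T^N$ maps onto $J$. So all but at most four pieces of $W$ have full images, and there are at most $4+K|W|/\eps$ pieces. A piece with image $W'$ has probability at most $K\eps|W'|/|W|$. Summing over the pieces gives the last two statements.
\end{proof}

Fix a large $Z_*$, independent of $\eps$, and call $\G$ {\em proper} if $Z(\G)\le Z_*$. By Lemma~\ref{le:growth}, full segments are proper, $f$ preserves properness, and every family becomes proper after a number of steps that depends only on a bound for $Z(\G)$.

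The next lemma compares nearby segments, and also compares $f$ with the differential equations, for all future time. Its proof is in Appendix~\ref{ap:match}.

\begin{lemma}\label{le:match}
Let $W$ be a full segment with uniform density and let $0<d\le1/K_\eps$. There is a measure $\PP^\circ\le\PP_W$, of mass at least $1-K_\eps d^{1/3}$, such that $\PP^\circ\le\widetilde\PP$ in each of the following cases.
\begin{enumerate}
\item[(i)] $\widetilde\PP=\PP_{\widetilde W}$, where $\widetilde W$ is a full segment with uniform density at $C^1$ distance at most $d$ from $W$.
\item[(ii)] $W$ is placed at a height $M\ge d^{-2}$, and $\widetilde\PP(E)$ is the probability that the trajectory of \eqref{eq:ode} through a random point of $W$ has only regular returns and follows a sequence of blocks in $E$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{pr:mix}
There is a mixing shift-invariant probability $\PP_\eps$ such that $\|\PP_{f^k\G}-\PP_\eps\|\to0$ for every family $\G$.
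\end{proposition}

\begin{proof}
We first bring a part of every family close to one common segment. Let $\ph^\sharp$ be the midpoint of $J_-$ and let $z^\sharp=1-q\Phi(\ph^\sharp)$. Choose a block $\omega^\sharp$ with $n=n_*$ and $t=1/(1-z^\sharp)+O(\eps)$. For this block, $h(\ph^\sharp,z^\sharp)=O(\eps)$ and $z'=z^\sharp+O(\eps)$. By \eqref{eq:exp} there is $\eta>0$, independent of $\eps$, such that every full segment in the strip $|z-z^\sharp|<\eta$ has a piece in $\DD_{\omega^\sharp}$ whose image is again a full segment in this strip. If two such segments are at $C^1$ distance $d$, then the preimages of a given $\ph'$ differ by $O(d)$. By \eqref{eq:f} and \eqref{eq:graph}, the images are at $C^1$ distance $O(\eps d)\le d/2$.

Every full segment has a piece within $O(\eps)$ of $\ph^\sharp$ whose image is full. By \eqref{eq:rec}, passing to this image multiplies $1/z-1/z^\sharp$ by $q\Phi(\ph^\sharp)<1$, up to an error $O(\eps)$. So the strip is reached in a bounded number of steps. Each of the pieces chosen has conditional probability at least $\eps/K$. Also, a density on $J$ with $|(\log\rho)'|\le K\eps$ is the mean of the uniform density and a standard one. It follows that, given $d>0$, there are $k_1$ and $c\in(0,1/2)$ such that every proper family satisfies
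\[
f^{k_1}\G=c\,\G_1+(1-c)\,\G_2,\qquad Z(\G_2)\le2Z_*,
\]
where the segments of $\G_1$ are full, uniform, and within $d/2$ in $C^1$ of a segment that does not depend on $\G$.

Let $\Delta_k$ be the supremum of $\|\PP_{f^k\G}-\PP_{f^k\G'}\|$ over pairs of proper families. It decreases to a limit $\Delta$. Suppose that $\Delta>0$, and choose $d$ so small that Lemma~\ref{le:match}(i) gives $\|\PP_{\G_1}-\PP_{\G_1'}\|\le\Delta/2$. The remainders become proper after a fixed number $k_2$ of steps, so
\[
\Delta_{k+k_1+k_2}\le c\Delta/2+(1-c)\Delta_k .
\]
Letting $k\to\infty$ gives a contradiction. Hence $\Delta=0$. Taking $\G'=f^l\G$ shows that $\PP_{f^k\G}$ is a Cauchy sequence. Its limit $\PP_\eps$ is invariant and independent of $\G$.

A family conditioned on a cylinder $F$ of length $l$ and pushed forward $l$ times is again a family. Therefore $\PP_\G(F\cap\sigma^{-k}E)\to\PP_\G(F)\PP_\eps(E)$ for all $E$. Since $\PP_\eps$ is a limit in norm of measures $\PP_\G$, it is mixing.
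\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:chaos}]
(a) Let $E$ be the set of sequences generic for $\PP_\eps$. It satisfies $\sigma^{-1}E=E$, and $\PP_\eps(E)=1$ by the ergodic theorem. For every standard segment, $\PP_W(E)=\PP_{f^kW}(E)\to1$, so $\PP_W(E)=1$. Now apply Lemma~\ref{le:match}(ii), with $d=M^{-1/2}$, to each horizontal segment of $J\times I$. All but a proportion $K_\eps M^{-1/6}$ of its points have only regular returns and an itinerary in $E$. By Lemma~\ref{le:true} their $\omega$-limit set is $\Sigma$.

Varying $z$, $M$, $X$ and the time gives, by Fubini's theorem, a set of positive measure in $\R^5_+$. Given a neighbourhood of $\Sigma$, a subset of positive measure stays in it after some fixed time. Its image under the flow for that time is the required set.

(b) By Lemma~\ref{le:growth}, the points of a standard segment that follow $l$ given blocks form an interval of length at most $\theta(K\eps)^l$. Hence every cylinder of length $l$ has measure at most $KZ_*(K\eps)^l$, for every proper family and therefore for $\PP_\eps$. The entropy is thus at least $\log(1/(K\eps))$. It is at most $\log(K/\eps)$, by the bound on the number of blocks.

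(c) Let $(\ph_k,z_k)$ be the orbit of a random point of a full segment $W$. For $k\ge1$, the segment of $f^kW$ that carries $(\ph_k,z_k)$ is full with probability $1-O(\eps)$. Conditionally on such a segment, $\ph_k$ has density $(1+O(\eps))/\theta$ on $J$, while $\ph_0,\dots,\ph_{k-1}$ are determined to within $O(\eps)$. So, as $\eps\to0$, any fixed number of consecutive phases become independent and uniform on $J$, uniformly in their first index. By Lemma~\ref{le:tent}, the variables $U_k=q\Phi(\ph_k)$ become independent and uniform on $[q\Phi_{\min},q\Phi_{\max}]$. By \eqref{eq:rec}, $Y_k=U_k/z_k$ satisfies $Y_k=U_k(1+Y_{k-1})+O(\eps)$. Hence, for $l<k$,
\[
Y_k=U_k+U_kU_{k-1}+\dots+U_k\cdots U_{k-l}+O\big((q\Phi_{\max})^l+\eps\big).
\]
Use the first formula in \eqref{eq:rec}, and let $k\to\infty$, then $\eps\to0$, and then $l\to\infty$.
\end{proof}

\section{Long cycles in an asymptotically stable network}\label{sec:periodic}

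We now fix $e_B<e_A$ and consider the curve
\[
\Gamma=\{(c_A,c_B):\ D=C^3,\ C>1\},
\]
on which the Star cycle loses stability. On $\Gamma$ we have $\min\{c_A,c_B\}>e_A$ and $\nu=C^2\theta$, and $\theta$ vanishes only at $C=(1+\sqrt5)/2$. This point splits $\Gamma$ into two arcs, which border the two regions of \cite{CFGL} where all the elementary cycles are completely unstable. The orbits constructed below are analogous to those born at a centre bifurcation of a piecewise linear planar map; see Sushko and Gardini \cite{SG}.

\begin{theorem}\label{th:periodic}
Let $\mathcal U$ be an open set of the $(c_A,c_B)$ plane that meets $\Gamma$. For every sufficiently large prime $n$ there are $l\in\{3,\dots,n-3\}$ and a non-empty open subset of $\mathcal U$ on which:
\begin{enumerate}
\item[(a)] the full network is asymptotically stable and the four elementary cycles are completely unstable;
\item[(b)] an open set of trajectories converges to $\Sigma$ while repeating the word $\mathrm{AB}^{l-2}\mathrm{AB}^{n-l-2}$.
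\end{enumerate}
Different values of $n$ give different periodic itineraries.
\end{theorem}

\begin{proof}
On the section $m=0$ put $\mathsf B(w,v,s)=(v-w,s+Cw,Dw)$ and $\zeta=w-v$. The letter B acts by $\mu\mathsf B$. By Appendix~\ref{ap:words}, the word AB acts by $\mu^3\mathsf B^3\mathsf S$, where
\begin{equation}\label{eq:S}
\mathsf Sy=y-\zeta(y)\,r,\qquad r=(\mathrm{Id}-\kappa\mathsf B^{-5})(1,0,0),\qquad \chi:=\det\mathsf S=1-\zeta(r)=\frac{\kappa C}{D^2}.
\end{equation}
The characteristic polynomial of $\mathsf B$ is $\lambda^3+\lambda^2-C\lambda-D$. On $\Gamma$ its roots are $C$ and $Ce^{\pm i\gamma}$, where $2\cos\gamma=-1-1/C$, and $\chi=\kappa C^{-5}\in(0,1)$. Fix a compact arc of $\Gamma\cap\mathcal U$ on which $\theta\neq0$. For each large prime $n$ it contains a point where $\gamma\in(2\pi/3,\pi)$ is a multiple of $2\pi/n$. Define $l\in\{1,\dots,n-1\}$ by $l\gamma\equiv-2\pi/n \pmod{2\pi}$. Since $\gamma$ and $2\gamma$ stay away from $2\pi\mathbb Z$ on the arc, $3\le l\le n-3$.

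Near this point write the roots as $\lambda,\lambda\varrho,\lambda\bar\varrho$. Their sum is $-1$, so $\varrho\in\mathbb C$ can be used as the parameter in place of $(C,D)$. From $D=\lambda^3|\varrho|^2$ and the sign of the polynomial at $D^{1/3}$ we see that $|\varrho|>1$ if and only if $D>C^3$.

The eigenvector of a root $\lambda$ is $(1,1+\lambda,D/\lambda)$, on which $\zeta=-\lambda\ne0$. So there are linear coordinates $(y_0,y_1)\in\R\times\mathbb C$, smooth in $\varrho$, in which
\[
\mathsf R(y_0,y_1):=\lambda^{-1}\mathsf B(y_0,y_1)=(y_0,\varrho y_1),\qquad \zeta=\re y_1-y_0 .
\]
The form $y_0$ is a positive multiple of the left eigenvector $(\lambda^2,\lambda,1)$. Hence, on $\Gamma$, the coordinates of $r$ satisfy
\begin{equation}\label{eq:r}
r_0>0,\qquad \re r_1-r_0=1-\chi>0 .
\end{equation}
The word in (b) acts by $(\mu\lambda)^n\,\mathsf R^{n-l}\mathsf S\mathsf R^l\mathsf S$, and $\mu\lambda=c_A/e_A>1$ on $\Gamma$.

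{\em Existence of the orbit.} We seek an eigenvector $(1,Y)$ of $\mathsf R^{n-l}\mathsf S\mathsf R^l\mathsf S$ for which $\zeta$ has the same small value $\eta$ before both applications of $\mathsf S$. The equations are
\begin{gather*}
\re Y-1=\eta,\qquad \re\big(\varrho^l(Y-\eta r_1)\big)-(1-\eta r_0)=\eta,\\
\varrho^n\big(Y-\eta r_1(1+\varrho^{-l})\big)=(1-2\eta r_0)Y .
\end{gather*}
At $\eta=0$ they are solved by $\varrho=e^{i\gamma}$ and $Y=e^{i\pi/n}/\cos(\pi/n)$. There the last equation has zero derivative in $Y$ and an invertible derivative in $\varrho$, and the first two have an invertible derivative in $Y$. The implicit function theorem gives a solution for small $\eta>0$, and
\[
|\varrho|^n=1+2\eta\big(\cos^2(\pi/n)\re r_1-r_0\big)+O(\eta^2).
\]
By \eqref{eq:r}, this exceeds $1$ if $n$ is large and $\eta$ is small. Proposition~\ref{pr:old} then gives (a).

At $\eta=0$ the orbit is $\mathsf R^k(1,Y)$, along which
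\[
\zeta=\frac{\cos(k\gamma+\pi/n)}{\cos(\pi/n)}-1 .
\]
This is negative unless $k\equiv0$ or $k\equiv l\pmod n$. In particular, the eigenvector is positive: it has $v=w$, and its coordinates $w$ and $s$ are negative multiples of the values of $\zeta$ at $k=-1$ and $k=-2$. Where $\zeta=0$, the formulas \eqref{eq:AB} for A and for BB agree. So the inequality for every B of the word is strict at $\eta=0$, and it persists. For $\eta>0$ the inequalities for the two A's are strict as well.

{\em Stability.} At $\eta=0$ the matrix is $(\mathsf R^{-l}\mathsf S\mathsf R^l)\mathsf S$, and it fixes $(1,Y)$. Use $\zeta$ and $\zeta\circ\mathsf R^l$ as coordinates on the quotient by this vector. The quotient map has determinant $\chi^2$ and trace $2\chi+\Theta$, where
\[
\Theta=\zeta(\mathsf R^lr)\,\zeta(\mathsf R^{-l}r)=\Big(\re r_1\cos\frac{2\pi}n-r_0\Big)^2-\Big(\im r_1\sin\frac{2\pi}n\Big)^2 .
\]
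By \eqref{eq:r}, $0<\Theta<(1-\chi)^2$ for large $n$. The trace then lies in $(0,1+\chi^2)$, so both eigenvalues are inside the unit circle. This persists for small $\eta>0$, and Corollary~\ref{co:periodic} gives (b). All the conditions used are open in $(c_A,c_B)$. Finally, two consecutive runs of B's in the itinerary have total length $n-4$, so the itinerary determines $n$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

Cycles, however long, do not account for all the observable dynamics near the RSPLS network. For the parameters of Theorem~\ref{th:chaos}, a set of trajectories of positive measure has a statistical description instead. This is compatible with \cite{CG}, since only some paths on the network are followed, and with \cite{BL}, since the measure is spread over uncountably many itineraries.

The band of parameters in Theorem~\ref{th:chaos} lies next to the resonance $\delta=1$, and we have not estimated its width. In particular, we make no claim about the irregular trajectory computed in \cite{PR} at $c_A=1.2$, $c_B=0.7$. Convergence to $\Sigma$ is proved directly, without the sufficient condition of Proposition~\ref{pr:old}, and it concerns trajectories in a cone of deficits. Other behaviour may coexist outside that cone. Theorem~\ref{th:periodic} gives infinitely many regions of periodic switching, but does not decide whether they fill the gap between the elementary cycles, as is also conjectured in \cite{PR}.

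\appendix

\section{Transition maps}\label{ap:words}

We apply \eqref{eq:AB}, leaving out the powers of $\mu$. For both T and Q these multiply to $\mu^5=1/\kappa=\delta/(C^2D)$.

\paragraph{The word T.} Starting from $(w,v,0,m)$ with $p>Cw$, the states are
\begin{align*}
\mathrm B:\quad&\big(p,\ Cw,\ m+Dw,\ 0\big),\\
\mathrm A:\quad&\big(m+(D+C^2)w,\ CDw,\ 0,\ \kappa(p-Cw)\big),\\
\mathrm A:\quad&\big(C^2Dw,\ \kappa(p-Cw)+CD^2w,\ 0,\ \kappa(m+\nu w)\big).
\end{align*}
The last letter is A because $m+\nu w>0$. Dividing by $\kappa$ gives \eqref{eq:T}.

\paragraph{The word Q.} If $0<p<Cw$ and $m/w$ is large, the same first step is followed by
\begin{align*}
\mathrm B:\quad&\big(Cw-p,\ m+Dw+Cp,\ Dp,\ 0\big),\\
\mathrm B:\quad&\big(m+(D-C)w+(1+C)p,\ C^2w+(D-C)p,\ D(Cw-p),\ 0\big),\\
\mathrm A:\quad&\big(C(D+C^2)w-\nu p,\ C^2Dw+D(D-C)p,\ 0,\ \kappa(m-C\theta w+(1+2C-D)p)\big).
\end{align*}
Dividing by $\kappa$ gives \eqref{eq:Q} and \eqref{eq:Q0}.

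\paragraph{The word AB.} On the section $m=0$ it acts by
\[
(w,v,s)\mapsto\big((D-C)v-s,\ C(s+Cv),\ \kappa(w-v)+D(s+Cv)\big).
\]
This map has determinant $\kappa CD$ and agrees with $\mathsf B^3$ on the plane $w=v$. It sends $(1,0,0)$ to $(0,0,\kappa)=\kappa\mathsf B^{-2}(1,0,0)$. Since $\det\mathsf B=D$, we obtain \eqref{eq:S}.

\section{Proofs}

\subsection{Lemma~\ref{le:passage}}\label{ap:passage}

Let $i$ be the previous leader, $j$ the present one and $k$ the next one in the linear model. Put $u_n=x_n/X$ and $b_n=(a_{jn}-a_{ln})_{l\ne j}\in\R^4$. Then
\[
\frac{dy}{d\tau}=b_j+\sum_{n\ne j}u_n(b_n-b_j),\qquad u_n=\frac{e^{-y_n}}{1+\sum_{l\neq j}e^{-y_l}} .
\]
In particular,
\[
\frac{dy_n}{d\tau}=u_n(a_{jn}-a_{nj}e^{y_n})+\sum_{l\ne j,n}u_l(a_{jl}-a_{nl}).
\]
As $a_{jn}$ and $a_{nj}$ have opposite signs, we can define
\[
\psi_n(s)=(b_n-b_j)\int_s^\infty\frac{ds'}{a_{jn}-a_{nj}e^{s'}},\qquad \Psi(y)=y+\psi_i(y_i)+\psi_k(y_k).
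\]
For $s\ge0$, $\psi_n$ and its first two derivatives are $O(e^{-s})$. The terms $u_n(b_n-b_j)$ with $n=i,k$ cancel in the derivative of $\Psi$, and we obtain $d\Psi/d\tau=b_j+E(y)$ with
\[
|E|+|E'|=O\Big(e^{-y_i-y_k}+\sum_{l\ne i,j,k}e^{-y_l}\Big)\qquad\text{for } y\ge0 .
\]

Let $\tau_0=O(R^3)$ be the exit time in the linear model. In that model, $y_i+y_k$ and the two other deficits are at least $R$ at times $0$ and $\tau_0$, hence also in between. Follow the true solution until the first time $\tau_1$ at which $y_k=0$, or one of these three quantities equals $R/2$, or $\tau=2\tau_0$. Up to then $y_i\ge0$, because $dy_i/d\tau>0$ whenever $y_i=0$. Thus $E=O(e^{-R/2})$ and
\[
y(\tau)=y(0)+\tau b_j+O(1).
\]
Since $y_k\ge0$, we get $\tau_1\le\tau_0+O(1)$, and the three quantities stay above $R-O(1)$. So the passage ends with $y_k=0$, at $\tau_1=\tau_0+O(1)$. This proves the estimate for $P$.

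The deficit $y_i$ grows and $y_k$ decays linearly, up to $O(1)$. Hence $\int_0^{\tau_1}(1-u_j)\,d\tau=O(1)$. The derivative of the vector field is $O(1-u_j)$, so by Gronwall's inequality a solution $V$ of the variational equation, with $V(0)$ a unit vector tangent to the section, stays bounded. At the exit, $dy_k/d\tau$ is close to $(a_{jk}-a_{kj})/2<0$, so the corresponding derivative $\tau_1'$ of the exit time is bounded too. Now differentiate the identity
\[
\Psi(P(y))=\Psi(y)+\tau_1b_j+\int_0^{\tau_1}E\,d\tau .
\]
Along both sections the derivative of $\Psi$ is the identity up to $O(e^{-R/2})$. Therefore
\[
P'(y)V(0)=V(0)+\tau_1'b_j+O(R^3e^{-R/2}).
\]
The $k$-th component of the left side is zero, and $L$ is the projection along $b_j$ onto $y_k=0$. This proves the estimate for $P'$.

For the last statement, the third largest $u_n$ is at most $e^{-R/4}$ during the passage. Moreover,
\[
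\frac{dX}{d\tau}=1-X\Big(1-\sum_{l,n}a_{ln}u_lu_n\Big),
\]
and the bracket is bounded, and at least $1/2$ because $e_A,e_B\le1$. Hence the $\omega$-limit set is a compact invariant subset of the union of the coordinate planes and avoids the origin. Over each complete orbit of $u$, this linear equation for $X$ has only one bounded solution. Such a set therefore lies in $\Sigma$. It contains a point of every connection that is used infinitely often, and so the whole connection. \qed

\subsection{Lemma~\ref{le:match}}\label{ap:match}

We treat (ii). Case (i) is the same argument with $\widetilde W$ as the initial curve, without the height and without the errors of Lemma~\ref{le:true}.

Choose $\lambda\in(1/2,1)$ with $1/\lambda$ smaller than the infimum of $M'/M$ in \eqref{eq:rec}. Put $d_k=d\lambda^k$ and $s_k=d_k^{1/3}$. For a point of $W$, let $\ph_k$ and $\omega_k$ be its phases and blocks under $f$. Let $W_k$ be the segment of $f^kW$ that carries its $k$-th image, with graph $H_k$, and let $\rho_k$ be the density of the measure pushed forward to $W_k$, not normalised.

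Call the point {\em safe} if, for every $k\ge0$, $\ph_k$ is at distance at least $s_k$ from the ends of $W_k$. Since $f^kW$ is proper, the points that are not safe have probability at most $KZ_*\sum_k s_k\le K_\eps d^{1/3}$.

Fix a safe point. We claim that, for every $k$, some arc of the initial curve follows $\omega_0,\dots,\omega_{k-1}$ through regular points under the true return map, and that its image is a $C^1$ graph $z=\widetilde H_k(\ph)$, $M=M_k(\ph)$ over $\{|\ph-\ph_k|\le s_k/2\}$, with
\begin{equation}\label{eq:ind}
\begin{gathered}
\|\widetilde H_k-H_k\|_{C^1}\le d_k,\qquad 1/M_k\le d\,d_k,\qquad |(\log M_k)'|\le1,\\
\widetilde\rho_k\ge\rho_k\prod_{i<k}(1-K_\eps d_i).
\end{gathered}
\end{equation}
Here $\widetilde\rho_k$ is the density pushed forward to this graph. The claim holds for $k=0$.

Assume it for $k$. Let $V$ be the interval of phases in $W_k$ that $f$ maps onto $\{|\ph'-\ph_{k+1}|\le3s_{k+1}/4\}$ in $W_{k+1}$. Its length is $O(\eps s_k)$, so the graph is defined over $V$. Because the image of $V$ stays $s_{k+1}/4$ away from the ends of $W_{k+1}$, the points of $W_k$ over $V$ are at distance at least $s_k/K_\eps$ from the boundary of $\DD_{\omega_k}$. Both $d_k$ and $M_k^{-1/2}$ are at most $d^{1/6}s_k$. For small $d$ the points of the graph over $V$ are therefore regular and lie over $\DD_{\omega_k}$.

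By Lemma~\ref{le:true}, formulas \eqref{eq:f} and \eqref{eq:graph} hold along this graph with errors at most $K_\eps d\,d_k$. Its image is thus a graph, whose ends are within $K_\eps d_k$ of those of the image of $V$. It covers $\{|\ph'-\ph_{k+1}|\le s_{k+1}/2\}$.

Let $\ph,\widetilde\ph\in V$ be the preimages of the same $\ph'$ on the segment and on the graph. By \eqref{eq:exp}, $|\widetilde\ph-\ph|\le Kd_k$. Since $H_k'$ is constant, \eqref{eq:f} and \eqref{eq:graph} give
\[
\|\widetilde H_{k+1}-H_{k+1}\|_{C^1}\le K\eps d_k+K_\eps d\,d_k\le d_{k+1}.
\]
They also show that the two expansion factors have ratio within $K_\eps d_k$ of $1$. Together with $|(\log\rho_k)'|\le1$, this gives the inequality for $\widetilde\rho_{k+1}$. The height grows by a factor at least $1/\lambda$. The derivative of $\log M'$ with respect to $\ph$ is at most $K$, so its derivative with respect to $\ph'$ is at most $K\eps\le1$. This proves the claim.

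Now fix a word of $k$ blocks and integrate the last inequality in \eqref{eq:ind} over the phases $\ph_k$ of the safe points that follow it. The probability of following this word through regular points is at least $1-K_\eps d$ times the probability of being safe and following it under $f$. Sum over the extensions of a given word and let their length tend to infinity. We obtain $\widetilde\PP\ge\PP^\circ$ on cylinders, hence on all Borel sets, where $\PP^\circ$ is $1-K_\eps d$ times the law of the blocks restricted to safe points. \qed

\end{document}
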